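# Abelian, central, solvable and nilpotent racks: a short proof by factorizing one group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatto and Stanovský characterized the abelian and central congruences of racks, and more generally of ltt left quasigroups, in terms of displacement groups. They deduced that a rack is solvable or nilpotent exactly when its displacement group is. We give a short, self-contained proof of both theorems, in the same generality and with the same length bounds. The matrices tested by the term condition form a union of orbits of one group, and factorizing that group lists them all.

## 1. Statements and previous work

### Definitions

A *left quasigroup* is an algebra $(Q,*,\backslash)$ in which each translation $L_a\colon x\mapsto a*x$ is a bijection with inverse $x\mapsto a\backslash x$. Put $G=\langle L_a:a\in Q\rangle$. For a congruence $\alpha$, let $\mathrm{Dis}_\alpha$ be the normal closure in $G$ of $\{L_aL_b^{-1}:a\,\alpha\,b\}$. The least and greatest congruences are $0_Q$ and $1_Q$, and $\mathrm{Dis}(Q)=\mathrm{Dis}_{1_Q}$. We write $[g,h]=ghg^{-1}h^{-1}$.

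A left quasigroup is *ltt* if each of its term operations has the form
$$L_{s_1(x_{i_1})}^{\pm1}\cdots L_{s_{m-1}(x_{i_{m-1}})}^{\pm1}\bigl(s_m(x_{i_m})\bigr)\tag{1}$$
for some unary terms $s_j$. It is a *rack* if $G\le\mathrm{Aut}(Q)$, that is, if $L_{ga}=gL_ag^{-1}$ for all $g\in G$ and $a\in Q$. In a rack, taking the normal closure in the definition of $\mathrm{Dis}_\alpha$ is unnecessary.

Racks are ltt. Indeed, $L_{w(x_i)}^{\pm1}=wL_{x_i}^{\pm1}w^{-1}$ for any word $w$ in the $L_{x_j}^{\pm1}$, so by induction every term operation has the form $w(x_i)$.

For congruences $\alpha,\beta,\delta$, the *term condition* $C(\alpha,\beta;\delta)$ says that
$$t(a,\bar u)\;\delta\;t(a,\bar v)\quad\Longrightarrow\quad t(b,\bar u)\;\delta\;t(b,\bar v)$$
for every term $t$, whenever $a\,\alpha\,b$ and $u_i\,\beta\,v_i$ for all $i$. A congruence $\alpha$ is *abelian* if $C(\alpha,\alpha;0_Q)$, and *central* if $C(\alpha,1_Q;0_Q)$.

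The algebra $Q$ is *solvable*, respectively *nilpotent*, of length at most $n$ if it has a chain of congruences $1_Q=\alpha_0\ge\dots\ge\alpha_n=0_Q$ with $C(\alpha_i,\alpha_i;\alpha_{i+1})$, respectively $C(\alpha_i,1_Q;\alpha_{i+1})$, for all $i<n$. Term operations commute with quotient maps, so this says that $\alpha_i/\alpha_{i+1}$ is abelian, respectively central, in $Q/\alpha_{i+1}$.

A subgroup $H\le G$ acts *$\alpha$-semiregularly* if $ha=a$ implies $hb=b$ whenever $h\in H$ and $a\,\alpha\,b$.

### The theorems

**Theorem A** (Bonatto–Stanovský [BS, Theorem 1.1]). *Let $\alpha$ be a congruence of an ltt left quasigroup $Q$.*

1. *$\alpha$ is abelian if and only if $\mathrm{Dis}_\alpha$ is abelian and acts $\alpha$-semiregularly.*
2. *$\alpha$ is central if and only if $\mathrm{Dis}_\alpha$ is central in $\mathrm{Dis}(Q)$ and $\mathrm{Dis}(Q)$ acts $\alpha$-semiregularly.*

**Theorem B** ([BS, Theorem 1.2 and Lemmas 6.1, 6.2]). *A rack $Q$ is solvable (nilpotent) if and only if $\mathrm{Dis}(Q)$ is solvable (nilpotent). If $Q$ has length at most $n$, where $n\geq1$, then $\mathrm{Dis}(Q)$ has length at most $2n-1$. If $\mathrm{Dis}(Q)$ has length at most $m$, then $Q$ has length at most $m+1$.*

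The length of a group here means its derived length or its nilpotency class.

### Previous proofs

The only proof of Theorem A that I know is the original one. It first describes the elements of $\mathrm{Dis}_\alpha$ as symmetric words in translations, by induction on word length [BS, Lemma 3.1]. For necessity, it encodes such words, and the commutators of conjugated generators, in specially built terms. For sufficiency, it rewrites terms of the form (1) one occurrence of a variable at a time [BS, Lemma 5.1].

Theorem B is then proved by two inductions through quotient racks. These use a Galois connection between congruences and subgroups, an isomorphism lemma for centrality, and a separate result on medial racks.

Bonatto's later papers [B1, B2] quote the criterion of [BS], and [B1] adapts its arguments to semimedial left quasigroups. The nilpotence studied in [D, IY] is a different notion, namely nilpotence of $G$.

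### What is new

The contribution is the proof. We use the standard matrix form of the term condition (see [FM, KS]). The new step is to write the matrices as orbits of a group $\Gamma=\langle A,B,\Delta\rangle$, where $A\cong\mathrm{Dis}_\alpha$ moves the bottom row, $B\cong\mathrm{Dis}_\beta$ moves the right column, and $\Delta\cong G$ moves all entries together.

Necessity then follows from one commutator, equation (3) below. Sufficiency follows from one factorization, equation (4). We need no description of the elements of $\mathrm{Dis}_\alpha$, no special terms, and no rewriting of words.

The argument works modulo any congruence $\delta$. Theorem B can therefore be proved inside the single group $G$, without the quotient inductions or the three supporting results just listed. In that part I keep two ideas from earlier work, both reproved here: orbit congruences [BLRY], and descending two steps in the group for each step in the rack [BS].

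Sections 2 and 3 use no external results. Section 4 is a supplement on the prime decomposition theorem of [BS].

## 2. Proof of Theorem A

The group $G$ permutes the classes of any congruence $\delta$. Let $K_\delta\trianglelefteq G$ be the kernel of this action. If $a\,\delta\,b$, then $L_a$ and $L_b$ act identically on the classes, so $\mathrm{Dis}_\delta\le K_\delta$.

**Proposition.** *Let $\alpha,\beta,\delta$ be congruences of an ltt left quasigroup. Then $C(\alpha,\beta;\delta)$ holds if and only if*

- (i) *$[\mathrm{Dis}_\alpha,\mathrm{Dis}_\beta]\le K_\delta$, and*
- (ii) *$ha\,\delta\,a$ implies $hb\,\delta\,b$ whenever $h\in\mathrm{Dis}_\beta$ and $a\,\alpha\,b$.*

Since $K_{0_Q}=1$, Theorem A is the case $\delta=0_Q$, with $\beta=\alpha$ or $\beta=1_Q$.

*Proof.* Write elements of $Q^4$ and $G^4$ as $2\times2$ matrices. All operations, products and actions are **entrywise**. Let $M$ be the subalgebra of $Q^4$ generated by the two subalgebras
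$$X=\left\{\begin{pmatrix}a&a\\ b&b\end{pmatrix}:a\,\alpha\,b\right\},\qquad 
Y=\left\{\begin{pmatrix}u&v\\ u&v\end{pmatrix}:u\,\beta\,v\right\}.$$
Thus $M$ consists of the matrices
$$\begin{pmatrix}t(\bar a,\bar u)&t(\bar a,\bar v)\\ t(\bar b,\bar u)&t(\bar b,\bar v)\end{pmatrix},\qquad t\text{ a term},\quad a_i\,\alpha\,b_i,\quad u_j\,\beta\,v_j.$$
Call a matrix *good* if it satisfies the implication "if the top row is in $\delta$, then so is the bottom row". Changing $\bar a$ to $\bar b$ one entry at a time shows that $C(\alpha,\beta;\delta)$ holds exactly when every matrix in $M$ is good.

**The group.** Let $\Gamma=\langle L_z:z\in X\cup Y\rangle\le G^4$. Then
$$M=\Gamma X\cup\Gamma Y.\tag{2}$$
The inclusion $\supseteq$ holds because $M$ is a subalgebra. The inclusion $\subseteq$ follows from (1), because unary terms preserve the subalgebras $X$ and $Y$.

Consider the following subgroups of $G^4$:
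$$A=\left\{\begin{pmatrix}1&1\\ g&g\end{pmatrix}:g\in\mathrm{Dis}_\alpha\right\},\quad
B=\left\{\begin{pmatrix}1&h\\ 1&h\end{pmatrix}:h\in\mathrm{Dis}_\beta\right\},\quad
\Delta=\left\{\begin{pmatrix}f&f\\ f&f\end{pmatrix}:f\in G\right\}.$$
The group $\Delta$ normalizes $A$ and $B$, and is generated by the translations by constant matrices. Moreover,
$$\begin{pmatrix}L_a&L_a\\ L_b&L_b\end{pmatrix}=\begin{pmatrix}1&1\\ L_bL_a^{-1}&L_bL_a^{-1}\end{pmatrix}\begin{pmatrix}L_a&L_a\\ L_a&L_a\end{pmatrix}.$$
By the definition of $\mathrm{Dis}_\alpha$, the translations by elements of $X$ therefore generate $A\Delta$. As $X$ is a subalgebra, $A\Delta X=X$. Likewise, the translations by elements of $Y$ generate $B\Delta$, and $B\Delta Y=Y$. Hence $\Gamma=\langle A,B,\Delta\rangle$. The commutators between $A$ and $B$ are
$$\left[\begin{pmatrix}1&1\\ g&g\end{pmatrix},\begin{pmatrix}1&h\\ 1&h\end{pmatrix}\right]=\begin{pmatrix}1&1\\ 1&[g,h]\end{pmatrix}.\tag{3}$$

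The matrices $\begin{pmatrix}u&v\\ gu&gv\end{pmatrix}$ of $AY$ are always good, because $G$ preserves $\delta$. Condition (ii) says precisely that the matrices $\begin{pmatrix}a&ha\\ b&hb\end{pmatrix}$ of $BX$ are good.

**Necessity.** Suppose every matrix in $M$ is good. Since $BX\subseteq M$, (ii) holds. Applying (3) to the constant matrix with entry $x$ gives $\begin{pmatrix}x&x\\ x&[g,h]x\end{pmatrix}\in M$. So $x\;\delta\;[g,h]x$ for all $x$, which is (i).

**Sufficiency.** Assume (i) and (ii). Goodness depends only on the image of a matrix in $(Q/\delta)^4$. By (i) and (3), the actions of $A$ and $B$ on that set commute, so $\Gamma$ acts there as $AB\Delta=BA\Delta$. Modulo $\delta$, equation (2) becomes
$$M=BA\Delta X\;\cup\;AB\Delta Y=BX\cup AY.\tag{4}$$
All of these matrices are good. ∎

Necessity used only the inclusion $\supseteq$ in (2). As in [BS], it therefore holds in every left quasigroup.

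## 3. Proof of Theorem B

Let $Q$ be a rack and $D=\mathrm{Dis}(Q)$. The rack law can be written as
$$[g,L_a]=L_{ga}L_a^{-1}\qquad(g\in G,\ a\in Q).$$
It has two consequences.

**(a)** *For every congruence $\alpha$, we have $[K_\alpha,G]\le\mathrm{Dis}_\alpha$.* If $g\in K_\alpha$, then $ga\,\alpha\,a$, so $g$ commutes with every generator $L_a$ modulo $\mathrm{Dis}_\alpha$.

**(b)** *For $N\trianglelefteq G$, the orbit equivalence $\mathcal O_N$ is a congruence, and $\mathrm{Dis}_{\mathcal O_N}\le N\le K_{\mathcal O_N}$.* The group $G/N$ acts on the set of $N$-orbits. By the rack law, the image of $L_a$ in $G/N$ depends only on the orbit of $a$. All three assertions follow.

We treat solvability and nilpotence together. For a congruence $\alpha$ and a subgroup $N\le D$, put

- $\alpha^\circ=\alpha$ and $N^\circ=N$ in the solvable case;
- $\alpha^\circ=1_Q$ and $N^\circ=D$ in the nilpotent case.

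In both cases $\mathrm{Dis}_{\alpha^\circ}=(\mathrm{Dis}_\alpha)^\circ$. The derived, respectively lower central, series of $D$ is given by $N_0=D$ and $N_{j+1}=[N_j,N_j^\circ]$. Its terms are normal in $G$.

**From $Q$ to $D$.** Let $1_Q=\alpha_0\ge\dots\ge\alpha_n=0_Q$ satisfy $C(\alpha_i,\alpha_i^\circ;\alpha_{i+1})$. We have $N_0=\mathrm{Dis}_{\alpha_0}$. If $i<n$ and $N_{2i}\le\mathrm{Dis}_{\alpha_i}$, then (i) and (a) give
$$N_{2i+1}\le[\mathrm{Dis}_{\alpha_i},\mathrm{Dis}_{\alpha_i^\circ}]\le K_{\alpha_{i+1}},\qquad 
N_{2i+2}\le[K_{\alpha_{i+1}},G]\le\mathrm{Dis}_{\alpha_{i+1}}.$$
Hence $N_{2n-1}\le K_{0_Q}=1$.

**From $D$ to $Q$.** Suppose $N_m=1$. Put $\omega_j=\mathcal O_{N_j}$ and consider the chain
$$1_Q\ge\omega_0\ge\dots\ge\omega_m=0_Q,$$
which has length $m+1$. Since $D\le K_{\omega_0}$, the Proposition gives $C(1_Q,1_Q;\omega_0)$.

It remains to check $C(\omega_j,\omega_j^\circ;\omega_{j+1})$. By (b), we have $\mathrm{Dis}_{\omega_j}\le N_j$ and $\mathrm{Dis}_{\omega_j^\circ}\le N_j^\circ$. So (i) follows from $[N_j,N_j^\circ]=N_{j+1}\le K_{\omega_{j+1}}$.

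For (ii), write $\equiv$ for $\omega_{j+1}$. If $h\in N_j^\circ$, $ha\equiv a$, and $b=ga$ with $g\in N_j$, then
$$hb=hga\equiv gha\equiv ga=b.\qquad∎$$

## 4. Supplement: the prime decomposition

A *quandle* is a rack satisfying $a*a=a$. It is *connected* if $G$ is transitive. In [BS, Theorem 1.4], the following result is deduced from Theorem B using a coset representation, under the extra hypothesis that $a\mapsto L_a$ is injective. Counting orbits avoids both the representation and the hypothesis.

**Corollary.** *A finite connected quandle is nilpotent if and only if it is a direct product of connected quandles of prime power size.*

The "if" direction uses the same group-theoretic theorem as [BS], and I claim no simplification of that direction. The theorem is [EGS, Theorem A.2]: *if a finite group is generated by a conjugacy class whose size is a power of a prime $p$, then its quotient by its largest normal $p$-subgroup is cyclic.*

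*Proof.* Suppose $Q$ is nilpotent. By Theorem B, so is $D=\mathrm{Dis}(Q)$. Since $L_ba=L_bL_a^{-1}a\in Da$, every $D$-orbit is $G$-invariant, so $D$ is transitive.

For each prime $p$ dividing $|Q|$, let $H_p$ be the product of the Sylow subgroups of $D$ for the primes other than $p$. It is normal in $G$, so $Q_p=Q/\mathcal O_{H_p}$ is a connected quandle. The $p$-group $D/H_p$ is transitive on $Q_p$. The $H_p$-orbits all have the same size, which is prime to $p$. Thus $|Q_p|$ is the $p$-part of $|Q|$.

The image of the homomorphism $Q\to\prod_pQ_p$ is a single $D$-orbit that maps equivariantly onto each $Q_p$. Its size is divisible by every $|Q_p|$, and hence by $|Q|$. So the homomorphism is bijective.

For the converse we follow the argument of Bianco given in [BS, Proposition 6.5]. In a connected quandle of size $p^k$, the translations form a conjugacy class generating $G$. This class is an equivariant image of the quandle, so its size divides $p^k$. All translations have the same image in the cyclic quotient provided by [EGS]. The displacement group is therefore a $p$-group.

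Finally, $\mathrm{Dis}(\prod_iQ_i)\le\prod_i\mathrm{Dis}(Q_i)$. So a finite product of such quandles has a nilpotent displacement group, and Theorem B applies. ∎
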